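\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ud}{\underline{d}}
\newcommand{\od}{\overline{d}}

\begin{document}
\title{\textbf{Solving Markovian Integral Equations by Projection}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kalinin's theorem on non-extendible solutions to multidimensional Markovian integral equations in a convex domain. Projecting the unknown onto a compact convex set produces an equation that one contraction solves on the whole time interval. Existence, uniqueness, the boundary and growth alternative, and continuity all follow from this single solvability statement. The same projection proves the one-dimensional global existence theorem without a Feynman--Kac formula.
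\end{abstract}

\section{Introduction}

Mild solutions to semilinear parabolic equations and log-Laplace functionals of superprocesses both satisfy integral equations driven by a Markov process; see Watanabe~\cite{Watanabe} and Dynkin~\cite{Dynkin}. Such equations were applied to stochastic control by Schied~\cite{Schied} and to path-dependent partial differential equations by Kalinin and Schied~\cite{KS}. Their multidimensional theory is due to Kalinin~\cite{Kalinin}, and our aim is to simplify the proofs of the two theorems of that paper.

Let $X$ be a Markov process on $[0,T]$ with state space $S$, let $\mu$ be an atomless measure on $[0,T]$, and let $D\subset\R^k$. Given $f:[0,T]\times S\times D\to\R^k$ and a bounded $g:S\to D$, one seeks a $D$-valued map $u$ with
\begin{equation}\label{M}\tag{M}
\begin{split}
E_{r,x}[u(t,X_t)]&=u(r,x)+E_{r,x}\bigg[\int_r^t f(s,X_s,u(s,X_s))\,\mu(ds)\bigg],\\
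u(T,x)&=g(x)
\end{split}
\end{equation}
for $r\le t$ and $x\in S$. The main result of~\cite{Kalinin}, its Theorem~2.9, treats convex $D$ and locally Lipschitz $f$. It provides a unique non-extendible admissible solution, which is global unless it approaches $\partial D$ or infinity, and which is continuous under a Feller condition. Theorem~2.13 there gives global solutions when $D$ is an interval. All numbering and comparisons refer to the arXiv version of January 2017.

The proof in~\cite{Kalinin} follows the theory of ordinary differential equations in Amann~\cite{Amann}. Approximate solutions are built on a time grid, and comparison and stability results turn them into local solutions, which are then concatenated. The boundary alternative is obtained from an exit-time argument and a limit at the left endpoint, and continuity from a second continuation argument. The shortest route we know to be available so far replaces the grid by a local contraction, as in~\cite[Remark~3.10]{Kalinin}, and restarts it with a uniform step, as is done for semilinear evolution equations in Pazy~\cite[Theorem~6.1.4]{Pazy} and recently in Meglioli and Punzo~\cite{MP}. That route still needs a local theorem for variable terminal data, a uniqueness proof outside the invariant set of the contraction, concatenation, and the passage of continuity across the junctions.

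We solve only globally Lipschitz equations, always on $[0,T]$ and always with the terminal value $g$. An admissible solution on $[t,T]$ does not notice the projection onto a large compact convex set, so it is a restriction of the global solution to a projected equation. This settles uniqueness, measurability and continuity together. To prolong a solution beyond $t$, we freeze the nonlinearity along that solution after time $t$ and project before time $t$. The resulting equation is again globally Lipschitz, and one estimate shows that its solution is the required prolongation.

The tools are classical, and what we contribute is their arrangement. The weighted norm goes back to Bielecki~\cite{Bielecki}; Beck, Gonon, Hutzenthaler and Jentzen~\cite{BGHJ} use it for globally Lipschitz equations of the present type. Truncating a locally Lipschitz coefficient is a standard localization, used for instance in Hornung~\cite[Section~4.2]{Hornung}. Deducing blow-up from a uniform step is the idea of~\cite[Theorem~6.1.4]{Pazy}. The convex sets $K_\varepsilon$ below, and the use of their stability under expectations, are adapted from~\cite{Kalinin}. In one dimension we estimate a negative part, as is customary in comparison and viability arguments for backward stochastic equations; compare~\cite{BQR}. No result of these papers is assumed.

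\medskip
Section~\ref{S2} fixes the setting and states the two theorems. Section~\ref{S3} verifies the basic properties of the integral in~\eqref{M} and solves the globally Lipschitz equation. The theorems are proved in Section~\ref{S4}.

\section{Preliminaries and main results}\label{S2}

We fix $T>0$, $k\in\mathbb{N}$, a non-empty separable metrizable space $S$, and a finite atomless Borel measure $\mu$ on $[0,T]$. The Euclidean norm is written $|\cdot|$. In a statement made for $\mu$-a.e.\ $s$, the null set does not depend on the other variables.

\subsection{Time and space}

As in~\cite{Kalinin}, the set $[0,T]\times S$ carries a pseudometric $d_S$ whose topology is coarser than the product topology. For maps on subsets of $[0,T]\times S$, the words \emph{Borel} and \emph{continuous} refer to $d_S$, whereas \emph{product measurable} refers to the product of the Borel $\sigma$-fields of the factors. A Borel map is product measurable. It is also \emph{consistent}, that is, it takes equal values at points of distance zero, because Borel sets do not separate such points.

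A map $u$ is \emph{right-continuous} if $u(r_n,x_n)\to u(r,x)$ whenever $d_S((r_n,x_n),(r,x))\to0$ and $r_n\ge r$. In that case each $u(s,\cdot)$ is continuous on $S$. Uniform limits preserve continuity and right-continuity.

\subsection{The Markov process}

Let $\mathscr{X}$ consist of an $S$-valued process $X$ adapted to a filtration $(\mathscr{F}_t)_{t\in[0,T]}$ and of probability measures $P_{r,x}$, $(r,x)\in[0,T]\times S$. We use the following properties of the consistent progressive Markov processes of~\cite{Kalinin}, required for all $r\le s\le t$, $x\in S$ and $B\in\mathscr{B}(S)$:
\begin{enumerate}[(P1)]
\item $d_S((r,X_r),(r,x))=0$ holds $P_{r,x}$-a.s.
\item $(r,x)\mapsto P_{r,x}(X_t\in B)$ is Borel on $[0,t]\times S$.
\item $P_{r,x}(X_t\in B\,|\,\mathscr{F}_s)=P_{s,X_s}(X_t\in B)$ holds $P_{r,x}$-a.s.
\item The restriction of $X$ to the times in $[t,T]$ is $\mathscr{B}([t,T])\otimes\sigma(X_s:s\ge t)$-measurable.
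\end{enumerate}
The process is \emph{(right-hand) Feller} if $(r,x)\mapsto E_{r,x}[\psi(X_t)]$ is (right-)continuous on $[0,t]\times S$ for every $t$ and every bounded continuous $\psi:S\to\R$.

We put $m(r):=\mu([r,T])$ and spell out a convention that is tacit in~\cite{Kalinin}: \emph{the function $(r,x)\mapsto m(r)$ is Borel, and it is (right-)continuous whenever the (right-hand) Feller property is assumed.} This is automatic if the time coordinate is $d_S$-continuous, as it is for product metrics and for the usual pseudometric on stopped paths. By Remark~\ref{clock}, the convention costs no generality.

\subsection{Coefficients and solutions}

Let $D\subset\R^k$ be a Borel set with non-empty interior $D^\circ$, and let $f:[0,T]\times S\times D\to\R^k$ be product measurable. Let $g:S\to D$ be bounded and Borel, with $g(x)=g(y)$ whenever $d_S((T,x),(T,y))=0$.

\begin{Definition}
The map $f$ is \emph{$\mu$-regular on $W\subset D$} if there is a $\mu$-integrable $a:[0,T]\to\R_+$, called a \emph{bound}, such that
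\[
|f(s,x,w)|\le a(s)\quad\text{and}\quad |f(s,x,w)-f(s,x,w')|\le a(s)|w-w'|
\]
for $\mu$-a.e.\ $s$, all $x\in S$ and all $w,w'\in W$. It is \emph{$\mu$-regular at} $\hat w\in\overline{D}$ if it is $\mu$-regular on $W\cap D$ for some neighborhood $W$ of $\hat w$, and \emph{locally $\mu$-regular} if it is $\mu$-regular at each point of $D$.
\end{Definition}

A map that is locally $\mu$-bounded and locally Lipschitz $\mu$-continuous at $\hat w$ in the sense of~\cite{Kalinin} is $\mu$-regular at $\hat w$. Thus every member of the class $BC_\mu^{1-}$ considered there is locally $\mu$-regular.

\begin{Definition}
Let $I=[t,T]$ or $I=(t,T]$ with $t\in[0,T)$. A \emph{solution on $I$} is a Borel map $u:I\times S\to D$ that satisfies~\eqref{M}, with absolutely convergent integrals, for all times in $I$. It is \emph{global} if $I=[0,T]$, and \emph{admissible} if $u([r,T]\times S)$ is relatively compact in $D^\circ$ for each $r\in I$. An admissible solution is \emph{non-extendible} if it is not the restriction of an admissible solution on a larger interval.
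\end{Definition}

\subsection{The main results}

Both continuity statements rest on the following condition.
\begin{enumerate}
\item[(C)] $\mathscr{X}$ is (right-hand) Feller, $g$ is continuous, and $f(s,\cdot,\cdot)$ is continuous for $\mu$-a.e.\ $s$.
\end{enumerate}

\begin{Theorem}[{\cite[Theorem~2.9]{Kalinin}}]\label{T1}
Suppose that $D$ is convex, $f$ is locally $\mu$-regular, and $\inf_{x\in S}\dist(g(x),\partial D)>0$. Then~\eqref{M} has exactly one non-extendible admissible solution $u_g$, and its interval $I_g$ is open in $[0,T]$. If $I_g\ne[0,T]$, then $t_g^-:=\inf I_g$ satisfies
\begin{equation}\label{B}\tag{B}
\lim_{t\downarrow t_g^-}\,\inf_{x\in S}\min\bigg\{\dist(u_g(t,x),\partial D),\frac{1}{1+|u_g(t,x)|}\bigg\}=0.
\end{equation}
Under \textup{(C)}, the map $u_g$ is (right-)continuous.
\end{Theorem}

\begin{Remark}\label{clock}
For $D=\R$, $f=-1$ and $g=0$, equation~\eqref{M} forces $u(r,x)=m(r)$, and~\eqref{B} cannot occur. For these data the conclusion of the theorem is precisely our convention on $m$. Hence the convention holds in every setting in which the theorem is true. It does fail in degenerate cases, for example if $S$ is a point, $d_S=0$ and $\mu$ is Lebesgue measure.
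\end{Remark}

\begin{Theorem}[{\cite[Theorem~2.13]{Kalinin}}]\label{T2}
Let $k=1$, let $D$ be an interval with endpoints $-\infty\le\ud<\od\le\infty$, and let $f$ be locally $\mu$-regular and $\mu$-regular at each finite endpoint. Suppose that for some $\mu$-integrable $b:[0,T]\to\R_+$, for $\mu$-a.e.\ $s$ and for all $x\in S$:
\begin{enumerate}[(i)]
\item $\lim_{w\downarrow\ud}f(s,x,w)\le0$ if $\ud>-\infty$, and $\lim_{w\uparrow\od}f(s,x,w)\ge0$ if $\od<\infty$;
\item for all $w\in D$, we have $f(s,x,w)\le b(s)(1+|w|)$ if $\ud=-\infty$, and $f(s,x,w)\ge-b(s)(1+|w|)$ if $\od=\infty$.
\end{enumerate}
Then~\eqref{M} has exactly one bounded global solution. It equals $u_g$ if $g$ is bounded away from the finite endpoints, and it is (right-)continuous under \textup{(C)}.
\end{Theorem}

\section{Approach to the main results}\label{S3}

\subsection{The equation in fixed-point form}

Call a product measurable $\varphi:[0,T]\times S\to\R^k$ \emph{dominated} if $|\varphi(s,\cdot)|\le a(s)$ for $\mu$-a.e.\ $s$ and some $\mu$-integrable $a$. For such $\varphi$ we write
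\[
G\varphi(r,x):=E_{r,x}\bigg[\int_r^T\varphi(s,X_s)\,\mu(ds)\bigg].
\]
On $[t,T]\times S$, the map $G\varphi$ depends only on the values of $\varphi$ on that set, so we also apply $G$ to maps that are defined only there. The facts in the first lemma are routine and are used without detailed proof in~\cite{Kalinin}. We verify them for completeness.

\begin{Lemma}\label{LG}
Let $\varphi$ be dominated.
\begin{enumerate}[(i)]
\item $G\varphi$ is bounded and Borel, and $E_{r,x}[G\varphi(t,X_t)]=E_{r,x}\big[\int_t^T\varphi(s,X_s)\,\mu(ds)\big]$ for $r\le t$.
\item If $\mathscr{X}$ is (right-hand) Feller and $\varphi(s,\cdot)$ is continuous for $\mu$-a.e.\ $s$, then $G\varphi$ is (right-)continuous.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If $Y$ is bounded and $\sigma(X_s:s\ge t)$-measurable, then $(r,x)\mapsto E_{r,x}[Y]$ is Borel on $[0,t]\times S$ and equals $E_{r,x}[E_{t,X_t}[Y]]$ there. For indicators of cylinder sets this follows from (P2) and (P3) by successive conditioning, and the monotone class theorem gives the general case. By (P4), it applies to $Y_t:=\int_t^T\varphi(s,X_s)\,\mu(ds)$, which proves the identity. Boundedness is clear.

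For measurability, choose $0=t_0\le\dots\le t_n=T$ with $m(t_j)=(1-j/n)m(0)$. The set $A_j:=\{(r,x):m(t_j)<m(r)\le m(t_{j-1})\}$ is Borel and lies in $[0,t_j]\times S$. So the map equal to $E_{r,x}[Y_{t_j}]$ on $A_j$ for $j=1,\dots,n$, and to $0$ where $m(r)=0$, is Borel. It converges to $G\varphi$ as $n\to\infty$, since $\varphi$ is dominated and $\mu([r,t_j])\le m(0)/n$ on $A_j$.

(ii) Let $(r_n,x_n)\to(r,x)$, with $r_n\ge r$ in the right-hand case. Then $m(r_n)\to m(r)$. If $m(s)>m(r)$, then $s<r$ and eventually $s<r_n$. If $m(s)<m(r)$, then $s>r$ and eventually $s>r_n$. The remaining $s$ form a $\mu$-null interval. Thus the Feller property gives
\[
1_{\{s\ge r_n\}}E_{r_n,x_n}[\varphi(s,X_s)]\to1_{\{s\ge r\}}E_{r,x}[\varphi(s,X_s)]
\]
for $\mu$-a.e.\ $s$, and we integrate using dominated convergence.
\end{proof}

Set $h(r,x):=E_{r,x}[g(X_T)]$ and $f[u](s,x):=f(s,x,u(s,x))$. By (P1)--(P3), the map $h$ is bounded and Borel, $h(T,\cdot)=g$, and $E_{r,x}[h(t,X_t)]=h(r,x)$ for $r\le t$. Consequently, a bounded Borel map $u:[t,T]\times S\to D$ for which $f[u]$ is dominated is a solution if and only if
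\begin{equation}\label{FP}
u=h-Gf[u]\quad\text{on }[t,T]\times S.
\end{equation}
Indeed, \eqref{FP} is~\eqref{M} with the later time equal to $T$, and the converse follows from Lemma~\ref{LG}(i).

\subsection{Globally Lipschitz equations}

Given a $\mu$-integrable $a\ge0$, put $\gamma(r):=\exp(2\int_r^Ta\,d\mu)$. For a bounded Borel map $z$ on $[t,T]\times S$, let $\|z\|:=\sup|z(r,x)|/\gamma(r)$, which is equivalent to the supremum norm. As $\mu$ has no atoms, $\int_r^Ta\gamma\,d\mu=(\gamma(r)-1)/2$, and therefore
\begin{equation}\label{half}
\|G(a|z|)\|\le\tfrac12\|z\|.
\end{equation}
In particular, for a constant $c\ge0$,
\begin{equation}\label{Gr}
0\le z\le c+G(az)\quad\text{implies}\quad z\le2c\exp\bigg(2\int_0^Ta\,d\mu\bigg),
\end{equation}
because the hypothesis gives $\|z\|\le c+\frac12\|z\|$.

\begin{Proposition}\label{P}
Let $F:[0,T]\times S\times\R^k\to\R^k$ be product measurable and $\mu$-regular on $\R^k$. Then~\eqref{M} with $F$ in place of $f$ has a bounded global solution $v$, and every bounded solution on an interval $[t,T]$ is a restriction of $v$. If \textup{(C)} holds for $F$, then $v$ is (right-)continuous.
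\end{Proposition}

\begin{proof}
Let $a$ be a bound for $F$. By Lemma~\ref{LG}(i) and~\eqref{half}, the map $u\mapsto h-GF[u]$ is a contraction of the Banach space of bounded Borel maps $[t,T]\times S\to\R^k$, for every $t$. Let $v$ be the fixed point for $t=0$. Its restriction to $[t,T]\times S$ is a fixed point there, hence the only one. Under (C), the iterates starting from $h$ are (right-)continuous by Lemma~\ref{LG}(ii), and so is their uniform limit $v$.
\end{proof}

For a non-empty compact convex set $K\subset D$, let $\pi_K:\R^k\to K$ be the nearest-point projection, which is $1$-Lipschitz, and put
\[
f_K(s,x,w):=f(s,x,\pi_K(w)),\qquad w\in\R^k.
\]
This map is product measurable, agrees with $f$ for $w\in K$, and inherits (C) from $f$.

\begin{Lemma}\label{LK}
If $f$ is locally $\mu$-regular, then $f_K$ is $\mu$-regular on $\R^k$.
\end{Lemma}

\begin{proof}
Cover $K$ by finitely many relatively open subsets of $D$ on which $f$ is $\mu$-regular, and let $a$ be the sum of the bounds. Cutting a segment in $K$ into pieces shorter than a Lebesgue number of the cover shows that $a$ is a bound for $f$ on $K$. It is then a bound for $f_K$ on $\R^k$.
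\end{proof}

\section{Proofs of the main results}\label{S4}

\subsection{Proof of Theorem~\ref{T1}}

The function
\[
\rho(w):=\min\big\{\dist(w,\R^k\setminus D),\,(1+|w|)^{-1}\big\}
\]
is $1$-Lipschitz on $\R^k$ and positive exactly on $D^\circ$. On $D$ it is the minimum that appears in~\eqref{B}. For $\varepsilon>0$, the set $K_\varepsilon:=\{\rho\ge\varepsilon\}$ is the intersection of $\{|w|\le1/\varepsilon-1\}$ with the translates $D-y$, $|y|<\varepsilon$. It is therefore a compact convex subset of $D^\circ$, and any compact subset of $D^\circ$ lies in $K_\varepsilon$ for all small $\varepsilon$.

We consider only $\varepsilon$ so small that $g(S)\subset K_\varepsilon$. Write $f_\varepsilon:=f_{K_\varepsilon}$, let $a_\varepsilon$ be a bound for $f_\varepsilon$ from Lemma~\ref{LK}, and let $v_\varepsilon$ be the global solution for $f_\varepsilon$ from Proposition~\ref{P}.

\medskip\noindent
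\emph{Step 1: the largest admissible solution.} Let $I_g$ be the set of $t\in[0,T]$ such that there is an admissible solution on $[t,T]$, where $g$ counts as one on $[T,T]$. This is an interval containing $T$. If $u$ is an admissible solution on $[t,T]$, then its values lie in $K_\varepsilon$ for all small $\varepsilon$, so that $f[u]=f_\varepsilon[u]$. By Proposition~\ref{P},
\begin{equation}\label{id}
u=v_\varepsilon\quad\text{on $[t,T]\times S$ for all small $\varepsilon$.}
\end{equation}
Hence $u_g:=\lim_{n\to\infty}v_{1/n}$ exists on $I_g\times S$, is Borel, and is an admissible solution of which every admissible solution is a restriction. So it is the only non-extendible one, once we know from Step~3 that $I_g\neq\{T\}$.

\medskip\noindent
\emph{Step 2: prolongation.} Given $\varepsilon$, choose $\delta>0$ such that $\int_r^ta_\varepsilon\,d\mu\le\varepsilon$ whenever $\mu([r,t])\le\delta$. We claim that
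\begin{equation}\label{step}
t\in I_g,\quad u_g(t,S)\subset K_{2\varepsilon},\quad m(r)\le m(t)+\delta\qquad\text{imply}\qquad r\in I_g.
\end{equation}
We may assume $r<t$. The map
\[
F(s,x,w):=\begin{cases}f_\varepsilon(s,x,w),&s<t,\\ f(s,x,u_g(s,x)),&s\ge t,\end{cases}
\]
is product measurable. It is $\mu$-regular on $\R^k$, because $u_g([t,T]\times S)$ lies in some $K_\eta$. Let $v$ be its global solution. On $[t,T]\times S$ we have $v=h-Gf[u_g]=u_g$. For $s\in[r,t]$, equation~\eqref{M} for $F$ then gives
\[
\big|v(s,x)-E_{s,x}[u_g(t,X_t)]\big|\le\int_s^ta_\varepsilon\,d\mu\le\varepsilon.
\]
The expectation belongs to the compact convex set $K_{2\varepsilon}$. Since $\rho$ is $1$-Lipschitz, $v(s,x)\in K_\varepsilon$. Thus on $[r,T]\times S$ the map $v$ takes values in $K_\varepsilon\cup K_\eta$ and satisfies $F[v]=f[v]$. It is an admissible solution there, which proves~\eqref{step}.

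\medskip\noindent
\emph{Step 3: conclusion.} Each $t\in I_g$ satisfies $u_g(t,S)\subset K_{2\varepsilon}$ for some $\varepsilon$. With the corresponding $\delta$, the set $\{r:m(r)\le m(t)+\delta\}$ is an interval $[r_0,T]$. It is a neighborhood of $t$ in $[0,T]$ and lies in $I_g$ by~\eqref{step}. Hence $I_g$ is open in $[0,T]$.

If $I_g\ne[0,T]$, it follows that $t_g^-\notin I_g$. For any small $\varepsilon$, we apply~\eqref{step} with $r=t_g^-$ and find that $\inf_{x}\rho(u_g(t,x))<2\varepsilon$ for all $t\in I_g$ with $\mu([t_g^-,t])\le\delta$. This is~\eqref{B}.

Finally, assume (C) and let $(t_n,x_n)\to(t,x)$ in $I_g\times S$, with $t_n\ge t$ in the right-hand case. Since $m(t_n)\to m(t)$, the times $t_n$ eventually lie in the interval $[r_0,T]$ above. On $[r_0,T]\times S$, the map $u_g$ coincides by~\eqref{id} with some $v_\eta$, which is (right-)continuous by Proposition~\ref{P}. So $u_g(t_n,x_n)\to u_g(t,x)$. \qed

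\subsection{Proof of Theorem~\ref{T2}}

If a finite endpoint does not belong to $D$, we define $f$ there as the limit along a fixed sequence in $D$ tending to that endpoint, and as $0$ where this limit does not exist. By $\mu$-regularity at the endpoint, the limit exists uniformly in $x$ for $\mu$-a.e.\ $s$. The extension is product measurable and locally $\mu$-regular on $\overline{D}$, and it inherits (i), (ii) and (C).

Let $c$ be an upper bound for $|g|$ and for the absolute values of the finite endpoints, and put
\[
R:=2(1+c)\exp\bigg(2\int_0^Tb\,d\mu\bigg),\qquad K:=\overline{D}\cap[-R,R].
\]
By Lemma~\ref{LK}, applied on $\overline{D}$, the map $f_K$ has a bound $a$. Let $v$ be the global solution for $f_K$. We show that its values lie in $D\cap K$.

\medskip\noindent
\emph{Step 1: the values lie in $D$.} Suppose that $\ud>-\infty$, and put $z:=v-\ud$. For $w\le\ud$ we have $f_K(s,x,w)=f(s,x,\ud)\le0$ by (i). With the Lipschitz bound, this yields $f_K[v]\le az^+=a(z+z^-)$ for $\mu$-a.e.\ $s$. Fix $(r,x)$ and set $y(t):=E_{r,x}[z(t,X_t)]$ for $t\in[r,T]$. By~\eqref{M} for $f_K$,
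\[
y(t)=z(r,x)+\int_r^t y'\,d\mu,\qquad y'(s):=E_{r,x}\big[f_K[v](s,X_s)\big],
\]
and $y'(s)-a(s)y(s)\le a(s)E_{r,x}[z^-(s,X_s)]$ for $\mu$-a.e.\ $s$. The product rule with the factor $\theta(t):=\exp(-\int_r^ta\,d\mu)\le1$ gives
\[
\theta(T)y(T)-z(r,x)=\int_r^T\theta\,(y'-ay)\,d\mu\le G(az^-)(r,x).
\]
Here $y(T)=h(r,x)-\ud\ge0$. Hence $z^-\le G(az^-)$, and $z^-=0$ by~\eqref{Gr}. With $\kappa:=\exp(-\int_0^Ta\,d\mu)$, the last display now yields the first of the inequalities
\begin{equation}\label{bd}
v-\ud\ge\kappa\,(h-\ud)\quad\text{if }\ud>-\infty,\qquad \od-v\ge\kappa\,(\od-h)\quad\text{if }\od<\infty.
\end{equation}
The second follows in the same way with $z:=\od-v$. As an expectation of a $D$-valued variable, $h$ takes values in the interval $D$. By~\eqref{bd}, so does $v$.

\medskip\noindent
\emph{Step 2: the values lie in $K$.} By Step~1, $\pi_K(v)$ is $v$ truncated at $\pm R$, so $|\pi_K(v)|\le|v|$. If $\od<\infty$, then $v\le c$. If $\od=\infty$, then (ii) and $v=h-Gf_K[v]$ give $v\le c+G(b(1+|v|))$. The same two cases at $\ud$ bound $-v$. Altogether,
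\[
1+|v|\le1+c+G\big(b(1+|v|)\big),
\]
and~\eqref{Gr}, with $b$ in place of $a$, shows that $1+|v|\le R$.

\medskip\noindent
\emph{Step 3: conclusion.} We now have $f_K[v]=f[v]$, so $v$ is a bounded global solution to~\eqref{M}. It is (right-)continuous under (C) by Proposition~\ref{P}. Any two bounded global solutions take values in a common compact interval $K'\subset\overline{D}$. They solve the equation for $f_{K'}$, and hence coincide by the same proposition. If $g$ is bounded away from the finite endpoints, then so are $h$ and, by~\eqref{bd}, $v$. In that case $v$ is admissible and global, so $v=u_g$. \qed

\begin{thebibliography}{99}
\setlength{\itemsep}{2pt}

\bibitem{Amann}
H.~Amann. \emph{Ordinary differential equations}. De Gruyter, Berlin, 1990.

\bibitem{BGHJ}
C.~Beck, L.~Gonon, M.~Hutzenthaler, and A.~Jentzen. On existence and uniqueness properties for solutions of stochastic fixed point equations. arXiv:1908.03382, 2019.

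\bibitem{Bielecki}
A.~Bielecki. Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires. \emph{Bull. Acad. Polon. Sci. Cl. III}, 4:261--264, 1956.

\bibitem{BQR}
R.~Buckdahn, M.~Quincampoix, and A.~R\u{a}\c{s}canu. Viability property for a backward stochastic differential equation and applications to partial differential equations. \emph{Probab. Theory Related Fields}, 116:485--504, 2000.

\bibitem{Dynkin}
E.~B. Dynkin. Branching particle systems and superprocesses. \emph{Ann. Probab.}, 19(3):1157--1194, 1991.

\bibitem{Hornung}
L.~Hornung. Quasilinear parabolic stochastic evolution equations via maximal $L^p$-regularity. arXiv:1611.09241, 2016.

\bibitem{Kalinin}
A.~Kalinin. Markovian integral equations. arXiv:1701.03272, 2017. Journal version: \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56(1):155--174, 2020.

\bibitem{KS}
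A.~Kalinin and A.~Schied. Mild and viscosity solutions to semilinear parabolic path-dependent PDEs. arXiv:1611.08318, 2016.

\bibitem{MP}
G.~Meglioli and F.~Punzo. Semigroup criteria for blow-up and global existence of semilinear heat equations on metric measure spaces. arXiv:2610.01588, 2026.

\bibitem{Pazy}
A.~Pazy. \emph{Semigroups of linear operators and applications to partial differential equations}. Springer, New York, 1983.

\bibitem{Schied}
A.~Schied. A control problem with fuel constraint and Dawson--Watanabe superprocesses. \emph{Ann. Appl. Probab.}, 23(6):2472--2499, 2013.

\bibitem{Watanabe}
S.~Watanabe. A limit theorem of branching processes and continuous state branching processes. \emph{J. Math. Kyoto Univ.}, 8:141--167, 1968.

\end{thebibliography}
\end{document}
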